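\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Elementary Matrices over Laurent Polynomial Rings]{Elementary Matrices over Laurent Polynomials with Imaginary Quadratic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $SL(2,\OO[t,t^{-1}])$ need not be generated by elementary matrices when $\OO$ is a Euclidean ring of integers: we give explicit non-elementary matrices for $\OO=\ZZ[\sqrt{-2}]$ and $\OO=\ZZ[(1+\sqrt{-11})/2]$. The first is detected by comparing a character of the Bianchi group with a homomorphism that comes from $K_2$. For the Eisenstein integers, on the other hand, we prove that elementary matrices do generate. This decides the question for all imaginary quadratic orders except those of discriminants $-4$ and $-7$.
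\end{abstract}

\maketitle

\section{Introduction:}\label{section: introduction}

Following Cohn \cite{Cohn}, a commutative ring $R$ is called a $GE_2$-ring if $SL(2,R)$ is generated by elementary matrices. Laurent polynomial rings have long been a difficult test case for this property. The work of Bachmuth and Mochizuki \cite{BM} and of Chu \cite{Chu} shows that most of them fail to have it, and leaves the following question.

\begin{question}\label{question: main}
For which principal ideal domains $\OO$ is $\OO[t,t^{-1}]$ a $GE_2$-ring?
\end{question}

Setting $t=1$ shows that $\OO$ itself must be a $GE_2$-ring, so the natural candidates are the Euclidean ones. The best-known instance is $\OO=\ZZ$; see \cite{Abramenko}. We have found no Euclidean ring of integers for which the literature gives the answer. In this paper we take up the imaginary quadratic rings, and show that both answers occur among the Euclidean ones.

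\begin{theorem}\label{thm: main theorem}
Let $\OO$ be an imaginary quadratic order of discriminant $D\neq-4,-7$, and let $R=\OO[t,t^{-1}]$. Then $SL(2,R)$ is generated by elementary matrices if and only if $D=-3$. Moreover, if $D=-8$ and $\pi=1+\sqrt{-2}$, or if $D=-11$ and $\pi=(1+\sqrt{-11})/2$, then
\begin{align}\label{eq: the matrix}
\begin{pmatrix}1-2\pi(t+1)&\pi^2\\-4(t+1)^2&1+2\pi(t+1)\end{pmatrix}\in SL(2,R)
\end{align}
is not a product of elementary matrices.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|l}
$D$ & $\OO$ Euclidean? & $\OO$ is $GE_2$? & $\OO[t,t^{-1}]$ is $GE_2$? & reference\\ \hline
$-3$ & yes & yes & yes & Theorem \ref{thm: Eisenstein}\\
$-4,\,-7$ & yes & yes & not decided here & \\
$-8$ & yes & yes & no & Theorem \ref{thm: minus eight}\\
$-11$ & yes & yes & no & Theorem \ref{thm: minus eleven}\\
$-12$ & no & yes & no & \cite{Chu}\\
other & no & no & no & \cite{Cohn,Dennis}
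\end{tabular}
\medskip
\caption{Elementary generation for imaginary quadratic orders.}
\label{tab: summary}
\end{table}

\begin{remark}
The new cases are $D=-3$, $-8$ and $-11$, as Table \ref{tab: summary} records. The theorem falls short of a complete classification by two rings, and we do not treat $\OO=\ZZ$. Section \ref{section: open questions} explains where the arguments stop.
\end{remark}

Here is what was known previously.
\begin{itemize}
\item An imaginary quadratic order is a $GE_2$-ring if and only if its discriminant is one of $-3,-4,-7,-8,-11,-12$ \cite{Cohn,Dennis}.
\item If $A$ is an integral domain that is not a B\'ezout domain, then $A[t,t^{-1}]$ is not a $GE_2$-ring \cite{Chu}. Abramenko \cite{Abramenko} gave a proof and a generalization using the Bruhat--Tits tree.
\item Non-elementary matrices have recently been found over Laurent polynomial rings in two variables over certain fields \cite{IS,Recent}.
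\end{itemize}
The first two results give no obstruction when the coefficient ring is Euclidean, and the third concerns other rings.

Our two negative results start from the fact that the relevant Bianchi groups have infinite abelianization. We apply a character at both $t=1$ and $t=-1$. For $D=-11$, the parity of the difference is already an obstruction. For $D=-8$ we need the difference modulo $4$, and we compute it on elementary products in a second way, using a central extension.

The positive result is proved by a descent. Its setting is the product of the Bruhat--Tits trees at $t=0$ and $t=\infty$, which Bux and Wortman \cite{BW} used to study finite presentability, although we phrase everything in terms of lattices. At each stage there are two packings of hyperbolic $3$-space by Ford balls, and one can descend whenever a ball of one packing overlaps a ball of the other based at a different point. For the Eisenstein integers, a theorem of Minkowski supplies enough overlaps.

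\section{Basic Definitions:}\label{section: basic definitions}

In Sections \ref{section: basic definitions}--\ref{section: Eisenstein}, $\OO$ is a Euclidean imaginary quadratic ring with field of fractions $K$. We put $R=\OO[t,t^{-1}]$ and $R_K=K[t,t^{-1}]$. For $i\ne j$, the \emph{elementary matrix} $e_{ij}(r)$ differs from the identity only in having $r$ in position $(i,j)$. We write $\EE$ for the subgroup of $SL(2,R)$ generated by the matrices $e_{12}(r)$ and $e_{21}(r)$. It contains $SL(2,\OO)$ and all triangular matrices of determinant $1$, and it is normalized by all triangular matrices in $GL(2,R)$.

For $a,b\in R$, the \emph{Cohn matrix} is
\begin{align*}
C(a,b)=\begin{pmatrix}1-ab&a^2\\-b^2&1+ab\end{pmatrix}.
\end{align*}
Thus \eqref{eq: the matrix} is $C(\pi,2(t+1))$. If $g$ has determinant $1$ and first column $(a,b)^T$, then $C(a,b)=g\,e_{12}(1)\,g^{-1}$. In $SL(3,R)$ one has the well-known identity
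\begin{align}\label{eq: commutator}
\begin{pmatrix}C(a,b)&0\\0&1\end{pmatrix}=\big[e_{13}(a)e_{23}(b),\;e_{31}(-b)e_{32}(a)\big],
\end{align}
where $[x,y]=xyx^{-1}y^{-1}$.

As in \cite{Milnor}, $E(R)\subset GL(R)$ is the stable elementary group, $\St(R)$ is the Steinberg group with generators $x_{ij}(r)$, and $K_2(R)$ is the kernel of $\St(R)\to E(R)$. The fundamental theorem for regular rings \cite[\S6]{Quillen} gives $K_2(R)\cong K_2(\OO)\oplus K_1(\OO)$. Since $K_1(\OO)=\OO^\times$, this says that $K_2(R)$ is generated by the image of $K_2(\OO)$ and the Steinberg symbols $\{t,u\}$ with $u\in\OO^\times$.

\section{Two Obstructions:}\label{section: obstructions}

In this section $\OO=\ZZ[\omega]$, where $\omega=\sqrt{-2}$ or $\omega=(1+\sqrt{-11})/2$, and $C$ is the matrix \eqref{eq: the matrix}. For $x,y\in\ZZ$, put $\iota(x+y\omega)=y$.

In both cases the abelianization of $SL(2,\OO)$ is infinite \cite{Swan}. The matrix $e_{21}(z)$ is conjugate to $e_{12}(-z)$, so the abelianization is generated by $e_{12}(1)$ and $e_{12}(\omega)$. The first of these has finite order there, because it lies in $SL(2,\ZZ)$. Hence there is a homomorphism $\chi:SL(2,\OO)\to\ZZ$ with
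\begin{align*}
\chi(e_{12}(z))=\iota(z),\qquad\chi(e_{21}(z))=-\iota(z).
\end{align*}

\begin{definition}
Let $\delta:SL(2,R)\to\ZZ$ be the homomorphism $\delta(g)=\chi(g(-1))-\chi(g(1))$. For $r=\sum r_jt^j\in R$, let $\psi(r)=\sum_{j\text{ odd}}\iota(r_j)$.
\end{definition}

\begin{lemma}\label{lem: delta}
We have $\delta(e_{12}(r))=-2\psi(r)$ and $\delta(e_{21}(r))=2\psi(r)$. Furthermore, $\delta(C)=1$ if $D=-11$, and $\delta(C)=2$ if $D=-8$.
\end{lemma}

\begin{proof}
The first two formulas follow from the definitions. Since $\pi$ has norm $3$, the column $(\pi,4)^T$ is unimodular. So at $t=1$ the matrix $C$ is conjugate in $SL(2,\OO)$ to $e_{12}(1)$, on which $\chi$ vanishes. At $t=-1$ it is $e_{12}(\pi^2)$. Finally, $\pi^2=\omega-3$ if $D=-11$, and $\pi^2=2\omega-1$ if $D=-8$.
\end{proof}

\begin{theorem}\label{thm: minus eleven}
If $D=-11$, then $C$ does not lie in $\EE$, or even in its normal closure.
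\end{theorem}

\begin{proof}
By Lemma \ref{lem: delta}, the homomorphism $\delta\bmod2$ vanishes on $\EE$ but not on $C$.
\end{proof}

Now let $D=-8$. The ring $B=R/2R=\FF_2[\omega,t,t^{-1}]/(\omega^2)$ has derivations $\partial_1=\partial/\partial\omega$ and $\partial_2=\partial/\partial t$. Let $\varepsilon:B\to\FF_2$ be evaluation at $\omega=0$, $t=1$, so that
\begin{align}\label{eq: psi}
\varepsilon(\partial_2\partial_1r)=\psi(r)\bmod2.
\end{align}
For $g\in GL(R)$, reduce modulo $2$ and put $X_g=g^{-1}\partial_1g$ and $Y_g=(\partial_2g)g^{-1}$. Then
\begin{align}\label{eq: XY}
X_{gh}=h^{-1}X_gh+X_h,\qquad Y_{gh}=Y_g+gY_hg^{-1}.
\end{align}
It follows that $c(g,h)=\varepsilon(\tr(X_gY_h))$ is a $2$-cocycle on $GL(R)$ with values in $\FF_2$. It is a version of the familiar cocycle behind the map $d\log$ on $K_2$. We shall trivialize it in two ways.

\begin{lemma}\label{lem: stable splitting}
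There is a function $\kappa:E(R)\to\FF_2$ with $\kappa(gh)=\kappa(g)+\kappa(h)+c(g,h)$ that vanishes on all elementary matrices and on $C$.
\end{lemma}

\begin{proof}
Give $GL(R)\times\FF_2$ the group law $(g,\alpha)(h,\beta)=(gh,\alpha+\beta+c(g,h))$. The cocycle vanishes on any two matrices that are unitriangular for the same ordering of the indices, and each Steinberg relation involves only such matrices. Hence $x_{ij}(r)\mapsto(e_{ij}(r),0)$ defines a homomorphism on $\St(R)$. Its second coordinate depends only on the image in $\St(B)$.

This homomorphism kills the image of $K_2(\OO)$, since $Y_h=0$ for constant $h$. It also kills $\{t,-1\}$, whose image in $\St(B)$ is $\{t,1\}=1$. As $\OO^\times=\{\pm1\}$, it kills all of $K_2(R)$. It therefore descends to a homomorphism $g\mapsto(g,\kappa(g))$ on $E(R)$.

Lift $C$ to $\St(R)$ by \eqref{eq: commutator}, with $a=\pi$ and $b=2(t+1)$. The image of this lift in $\St(B)$ is $[x_{13}(\pi),x_{32}(\pi)]=x_{12}(1)$. So $\kappa(C)=0$.
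\end{proof}

The second trivialization is special to $2\times2$ matrices.

\begin{lemma}\label{lem: unstable splitting}
There is a function $F:SL(2,R)\to\FF_2$ with $F(gh)=F(g)+F(h)+c(g,h)$, such that $F(e_{12}(r))=F(e_{21}(r))=\psi(r)\bmod2$ and $F(C)=0$.
\end{lemma}

\begin{proof}
On the traceless $2\times2$ matrices over $\FF_2$, consider the linear functional
\begin{align*}
\sigma\begin{pmatrix}x&y\\z&x\end{pmatrix}=x+y+z.
\end{align*}
It is invariant under conjugation by $e_{12}(1)$ and $e_{21}(1)$, hence by $SL(2,\FF_2)$, and $\sigma(I)=1$. For $g\in SL(2,R)$ the matrices $X_g$ and $Y_g$ are traceless, so we may define $F(g)=\sigma(\varepsilon(\partial_2X_g))$. Differentiating \eqref{eq: XY} in characteristic $2$ gives
\begin{align*}
\partial_2X_{gh}=h^{-1}\big(\partial_2X_g+X_gY_h+Y_hX_g\big)h+\partial_2X_h.
\end{align*}
Traceless $2\times2$ matrices satisfy $XY+YX=\tr(XY)I$, and the formula for $F(gh)$ follows. The values on elementary matrices are given by \eqref{eq: psi}. Lastly, $C\equiv e_{12}(1)\pmod2$, so $F(C)=0$.
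\end{proof}

\begin{theorem}\label{thm: minus eight}
If $D=-8$, then $C\notin\EE$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem: stable splitting} and \ref{lem: unstable splitting}, $F+\kappa$ is a homomorphism $\EE\to\FF_2$. By Lemma \ref{lem: delta}, so is $\delta/2\bmod2$. They agree on the generators, so they are equal. If $C$ were in $\EE$, the first would take the value $0$ on it and the second the value $1$.
\end{proof}

\section{Frames and Their Heights:}\label{section: frames}

We now prepare the descent. Write $x\sim y$ if $x$ and $y$ differ by a factor in $\OO^\times$. For a finite $\OO$-module $T$, let $[T]\in\OO$ be the product of its elementary divisors. It is defined up to $\sim$ and is multiplicative in short exact sequences.

\begin{definition}
A \emph{frame} is a two-dimensional $K$-subspace $W\subset R_K^2$ that generates $R_K^2$ over $R_K$. A \emph{cusp} is a direct summand of $R_K^2$ of rank one. The \emph{cusps of $W$} are the modules $R_K\ell$, where $\ell$ is a line in $W$.
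\end{definition}

If $W$ is a frame, then $R_K^2=\bigoplus_jt^jW$, so every vector has a \emph{constant term} in $W$. We write $W[t]=\bigoplus_{j\geq0}t^jW$, and similarly $W[t^{-1}]$. A basis of $W$ has determinant in $K^\times t^d$ for an integer $d$, the \emph{degree} of $W$, and we put $\langle x,y\rangle=t^{-d}\det(x,y)$. Let
\begin{align*}
M^+=R^2\cap W[t],\qquad M^-=R^2\cap W[t^{-1}],
\end{align*}
and let $L^+,L^-\subset W$ be the sets of constant terms of their elements. The substitution $t\mapsto t^{-1}$ exchanges the two signs, so we shall often argue for just one of them.

\begin{lemma}\label{lem: unimodular}
Each of $L^+$ and $L^-$ has an $\OO$-basis $x,y$ with $\langle x,y\rangle=1$.
\end{lemma}

\begin{proof}
For large $n$ we have $t^nK[t]^2\subset W[t]\subset t^{-n}K[t]^2$. Choose $K[t]$-modules
\begin{align*}
t^{-n}K[t]^2=V_0\supset V_1\supset\dots\supset V_s=W[t]
\end{align*}
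whose successive quotients are one-dimensional, and hence killed by $t$. Suppose that $V_i$ has a $K[t]$-basis $x,y$ that is also an $R$-basis of $R^2$; this is true for $i=0$. After a change of basis in $GL(2,\OO)$, the line $V_{i+1}/tV_i$ is spanned by $y$, and then $tx,y$ is such a basis for $V_{i+1}$. So $W[t]$ has such a basis $x,y$. It follows that $M^+=\OO[t]x\oplus\OO[t]y$ and that $\langle x,y\rangle\in K^\times\cap R^\times=\OO^\times$. Now take constant terms.
\end{proof}

For a line $\ell\subset W$, let $a_\ell$ and $b_\ell$ be generators of $\ell\cap L^+$ and $\ell\cap L^-$, and write $b_\ell=\rho(\ell)a_\ell$. Let $u_\ell$ generate $\ell\cap R^2$; it is an integral multiple of both $a_\ell$ and $b_\ell$. The entries of $u_\ell$ have no common prime factor in the two-dimensional factorial ring $R$. Hence $R_K\ell\cap R^2=Ru_\ell$, and the ideal $I_\ell$ generated by these entries has finite index in $R$.

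\begin{definition}
The \emph{level} of $\ell$ is $N(\ell)=[R/I_\ell]$; it depends only on the cusp of $\ell$. We call $\ell$ \emph{balanced} if $a_\ell\sim b_\ell$, and \emph{tight} if $a_\ell\sim b_\ell\sim u_\ell$. Two lines $\ell,m$ are \emph{$L^+$-neighbors} if $\langle a_\ell,a_m\rangle\sim1$, and \emph{$L^-$-neighbors} if $\langle b_\ell,b_m\rangle\sim1$. The \emph{height} of $W$ is
\begin{align*}
h(W)=\big[R^2/(M^++t^{-1}M^-)\big].
\end{align*}
\end{definition}

The last module is finite. Indeed, $M^++t^{-1}M^-$ contains $t^j\OO^2$ for all but finitely many $j$, and it spans $R_K^2$ over $K$. All of these notions are invariant under $GL(2,R)$. In particular, $W$ and $t^jW$ have the same cusps and the same height.

\begin{lemma}\label{lem: shift}
If $W=\ell\oplus m$, then $h(t\ell\oplus m)\sim\langle a_m,b_\ell\rangle\,h(W)$.
\end{lemma}

\begin{proof}
The $\OO$-module $P=R^2/(tM^++t^{-1}M^-)$ is finitely generated, and $P\otimes K=W$. So there is $\nu\in K^\times$ such that $[P/(\OO x+\OO y)]\sim\nu\langle x,y\rangle$ for all independent $x,y\in P$. Both $L^+=M^+/tM^+$ and $L^-=M^-/t^{-1}M^-$ embed in $P$. By Lemma \ref{lem: unimodular}, $h(W)=[P/L^+]\sim\nu$.

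For the frame $t\ell\oplus m$, the role of $M^+$ is played by the elements of $M^+$ with constant term in $m$. The role of $t^{-1}M^-$ is played by the elements of $M^-$ with constant term in $\ell$. Its height is therefore $[P/(\OO a_m+\OO b_\ell)]$.
\end{proof}

\begin{remark}
The inequality $|\langle a_m,b_\ell\rangle|<1$ says that the Ford ball of $L^+$ at $m$ overlaps the Ford ball of $L^-$ at $\ell$. This is the descent mentioned in the introduction.
\end{remark}

For a line $\ell\subset W$, consider the ideals $I^+=\langle u_\ell,M^+\rangle\subset\OO[t]$ and $I^-=\langle u_\ell,M^-\rangle\subset\OO[t^{-1}]$. Each generates $I_\ell$ over $R$.

\begin{lemma}\label{lem: tight}
Let $\ell$ be a line in a frame $W$.
\begin{enumerate}
\item $N(\ell)$ divides $h(W)$, and $N(\ell)\sim h(W)$ if and only if $\ell$ is tight.
\item If $\ell$ is tight, then $I^\pm=I_\ell\cap\OO[t^{\pm1}]$, where $\OO[t^{\pm1}]$ here means $\OO[t]$ or $\OO[t^{-1}]$ according to the sign. Each of these ideals contains an element with constant term $1$.
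\item If $h(W)\not\sim1$, then no two tight lines are $L^+$-neighbors or $L^-$-neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $\langle u_\ell,\cdot\rangle:R^2\to I_\ell$ has kernel $Ru_\ell\subset M^++t^{-1}M^-$. Hence $h(W)=[I_\ell/(I^++t^{-1}I^-)]$, and so
\begin{align*}
N(\ell)\,h(W)\sim\big[\OO[t]/I^+\big]\,\big[\OO[t^{-1}]/I^-\big].
\end{align*}
The ring $R/I_\ell$ is obtained from the finite ring $\OO[t]/I^+$ by inverting $t$, so it is a quotient of that ring. The two coincide exactly when $I^+$ contains a polynomial with constant term $1$. This means that $\langle u_\ell,L^+\rangle=\OO$, that is, $u_\ell\sim a_\ell$. The same holds for the other sign, which proves (1) and (2). If $\ell$ and $m$ are tight neighbors, then $\langle u_\ell,u_m\rangle\sim1$, so $h(W)\sim N(\ell)\sim1$. This proves (3).
\end{proof}

We need a second invariant to handle the moves that leave the height unchanged.

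\begin{definition}
The \emph{depth} $k^+(\ell)$ of a line $\ell\subset W$ is the supremum of the integers $k\geq1$ for which $a_\ell$ is the constant term of an element of $R^2\cap(K[t]\ell+t^kW[t])$. The depth $k^-(\ell)$ is defined likewise, using $b_\ell$ and $t^{-1}$.
\end{definition}

\begin{lemma}\label{lem: finite depth}
If $\ell$ is balanced but not tight, then $k^+(\ell)$ and $k^-(\ell)$ are finite.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, $I^+\cap t^k\OO[t]\subset tI^+$ for some $k$. Suppose that $k^+(\ell)\geq k$, and let $x$ be an element as in the definition. Then $\langle u_\ell,x\rangle\in I^+\cap t^k\OO[t]$, so $\langle u_\ell,x-ty\rangle=0$ for some $y\in M^+$. Thus $x-ty\in\OO[t]u_\ell$. Taking constant terms gives $a_\ell\sim u_\ell$, so $\ell$ is tight, a contradiction.
\end{proof}

\begin{lemma}\label{lem: level move}
Let $\ell\subset W$ be balanced but not tight, and let $m$ be an $L^+$-neighbor of $\ell$. Put $p=k^+(m)$, $q=k^-(\ell)$ and $n=\min(p,q)$. Then $W'=t^n\ell\oplus m$ has the same height as $W$. In $W'$, the following hold.
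\begin{enumerate}
\item The line $t^n\ell$ is balanced if and only if $n<q$. In that case its depths $(k^+,k^-)$ are $(k^+(\ell)+n,\;q-n)$.
\item The line $m$ is balanced if and only if $n<p$. In that case, provided that $m$ is not balanced in $W$, its depths are $(p-n,\;n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=a_\ell$, $f=a_m$ and $W_j=t^j\ell\oplus m$ for $j\in\ZZ$. Let $\alpha_jf$ and $\beta_jf$ be the vectors $a_m$ and $b_m$ computed in $W_j$. Unwinding the definitions, $\OO\alpha_j$ is the set of constant terms of those $y\in K[t]$ for which $xe+yf\in R^2$ for some $x\in t^{j+1}K[t]$. Therefore $\OO\alpha_jf$ is also the projection to $m$ of the lattice $L^+$ of $W_{j+1}$. In the same way, $\OO\beta_jf$ is the projection to $m$ of the lattice $L^-$ of $W_{j-1}$. By Lemma \ref{lem: unimodular}, in $W_j$ we get
\begin{align*}
a_{t^j\ell}\sim\alpha_{j-1}^{-1}\,t^je,\qquad b_{t^j\ell}\sim\beta_{j+1}^{-1}\,t^je.
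\end{align*}
Lemma \ref{lem: shift} then gives $h(W_{j+1})\sim h(W_j)\,\alpha_j/\beta_{j+1}$. The description of $\alpha_j$ also shows that, in $W_j$, the depth $k^+(m)$ is the least $i\geq1$ with $\alpha_{j+i}\not\sim\alpha_j$. By symmetry, $k^-(m)$, $k^+(t^j\ell)$ and $k^-(t^j\ell)$ are the least $i\geq1$ with
\begin{align*}
\beta_{j-i}\not\sim\beta_j,\qquad\alpha_{j-1-i}\not\sim\alpha_{j-1},\qquad\beta_{j+1+i}\not\sim\beta_{j+1},
\end{align*}
respectively.

By hypothesis $\alpha_{-1}$, $\alpha_0$ and $\beta_1$ are units, and $n$ is finite by Lemma \ref{lem: finite depth}. By the choice of $n$, all of $\alpha_{-1},\dots,\alpha_{n-1}$ and $\beta_1,\dots,\beta_n$ are units. Moreover, $\alpha_n$ is a unit exactly when $n<p$, and $\beta_{n+1}$ is a unit exactly when $n<q$. Finally, $\beta_0$ is a unit exactly when $m$ is balanced in $W$. Every assertion can now be read off from the formulas above.
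\end{proof}

\section{The Eisenstein Integers:}\label{section: Eisenstein}

From now on $\OO=\ZZ[\zeta]$, where $\zeta$ is a primitive sixth root of unity. Three facts about this ring drive the argument. The first is Minkowski's theorem on two complex linear forms \cite{Minkowski}. We need the case of equality, so we give a proof.

\begin{lemma}\label{lem: Minkowski}
Let $\Lambda=g\OO^2\subset\CC^2$, where $|\det g|=1$. Then $\Lambda$ contains a primitive vector $(x,y)$ such that either $|x|,|y|<1$, or $\{|x|,|y|\}=\{0,1\}$.
\end{lemma}

\begin{proof}
Suppose that the open unit bidisc contains no nonzero point of $\Lambda$. Let $X\geq1$ be the least value of $|x|$ among nonzero points with $|y|<1$. Then let $Y\geq1$ be the least value of $|y|$ among nonzero points with $|x|<X$. Both exist by the convex body theorem. Rescaling the coordinates, we obtain a lattice $\Lambda'$ whose determinant has modulus $1/XY$. It has no nonzero point in the open unit bidisc, and it contains vectors $v=(1,\alpha)$ and $w=(\beta,1)$ with $|\alpha|,|\beta|<1$. These vectors are necessarily primitive.

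We claim that $v,w$ is a basis. If not, then $\Lambda'$ contains $z=(\lambda v+w)/\varpi$ for some prime $\varpi$ and all $\lambda$ in some nonzero class modulo $\varpi$. Both coordinates of $z$ have modulus less than $(|\lambda|+1)/|\varpi|$. If $|\varpi|\geq\sqrt7$, choose $|\lambda|\leq|\varpi|/\sqrt3$; if $|\varpi|=2$, choose $\lambda$ to be a unit. Either way $z$ lies in the open bidisc. If $|\varpi|=\sqrt3$, the class contains three units, whose sum is zero. The inequality $|\lambda+\beta|\geq\sqrt3$ forces $\operatorname{Re}(\bar\lambda\beta)>1/2$, so it holds for at most one of them. The same goes for $|\lambda\alpha+1|\geq\sqrt3$. So again some $z$ lies in the open bidisc, and the claim follows.

Hence $|1-\alpha\beta|=1/XY\leq1$. If $\alpha\beta=0$, then $X=Y=1$, and $v$ or $w$ gives the required vector. Otherwise, put $r=|\alpha|$, $s=|\beta|$ and $\theta(x)=\arccos(x/2)$. For $z\neq0$ in the unit disc, $|1-z|<1$ if and only if $|\arg z|<\theta(|z|)$, and similarly for weak inequalities. For $|\epsilon|=1$, the vector $v-\epsilon w=(1-\epsilon\beta,\alpha-\epsilon)$ thus lies in the open bidisc when $\epsilon$ lies in the intersection of two open arcs. Their half-lengths $\theta(r)$ and $\theta(s)$ exceed $60^\circ$, and their centers are at distance $|\arg\alpha\beta|\leq\theta(rs)$. The function $s\mapsto\theta(s)-\theta(rs)$ is strictly decreasing, so
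\begin{align*}
\theta(r)+\theta(s)-\theta(rs)>\theta(1)=60^\circ.
\end{align*}
The intersection is therefore an arc longer than $60^\circ$. It contains a unit of $\OO$, which is a contradiction.
\end{proof}

For either sign, consider the graph whose vertices are the lines of a frame, with neighbors joined by edges. It is connected because $\OO$ is Euclidean. If $m$ is one $L^+$-neighbor of $\ell$, then the $L^+$-neighbors of $\ell$ are the lines spanned by $a_m+\lambda a_\ell$ with $\lambda\in\OO$. They span a copy of the triangular grid. The same holds for $L^-$.

\begin{lemma}\label{lem: detour}
Let $\Sigma$ be a set of vertices of this graph that contains no triangle. Then every vertex has a neighbor outside $\Sigma$, and the graph remains connected when $\Sigma$ is deleted.
\end{lemma}

\begin{proof}
The first statement holds because the grid contains triangles. If $\ell\in\Sigma$, then no two neighbors of $\ell$ lying in $\Sigma$ are adjacent. Each of them is thus surrounded in the grid by a hexagon that avoids $\Sigma$. So the neighbors of $\ell$ outside $\Sigma$ span a connected graph $G_\ell$. If $\ell,\ell'\in\Sigma$ are adjacent, then a common neighbor lies in $G_\ell\cap G_{\ell'}$. Any path with endpoints outside $\Sigma$ can therefore be rerouted through the graphs $G_\ell$.
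\end{proof}

\begin{lemma}\label{lem: shallow neighbor}
Every line $\ell$ in a frame has an $L^+$-neighbor $m$ with $k^+(m)\leq k^+(\ell)$.
\end{lemma}

\begin{proof}
Take three mutually adjacent neighbors $m_1,m_2,m_3$ of $\ell$, with generators $a_i\in L^+$ scaled so that $a_3=a_1+a_2$. Let $k$ be a positive integer with $k\leq k^+(m_i)$ for each $i$. Then the submodule $\overline M=M^+/t^kM^+$ of $W[t]/t^kW[t]$ contains elements $g_ia_i$, where $g_i\in K[t]/(t^k)$ has constant term $1$. By Nakayama's lemma, $g_1a_1$ and $g_2a_2$ generate $\overline M$ over $\OO[t]$. Expressing $g_3a_3$ in terms of them and comparing coefficients shows that $g_3a_1$ and $g_3a_2$ lie in $\overline M$. Hence $g_3a_\ell\in\overline M$, and $k^+(\ell)\geq k$.
\end{proof}

\begin{theorem}\label{thm: Eisenstein}
If $D=-3$, then $SL(2,R)=\EE$.
\end{theorem}

\begin{proof}
Write $\infty$ for the cusp $R_K(1,0)^T$. Color a cusp of level $1$ white if it lies in $\EE\infty$, and black otherwise. We shall extend this coloring to all cusps in such a way that every frame is \emph{monochromatic}, meaning that all its cusps have the same color. We freely speak of the color of a line, meaning that of its cusp.

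This will suffice. Any $g\in SL(2,R)$ is a product $\epsilon_1\cdots\epsilon_s$ of elementary matrices over the Euclidean ring $R_K$. Consecutive frames $\epsilon_1\cdots\epsilon_iK^2$ share a cusp, so $g\infty$ is white. As this cusp has level $1$, the matrix $g$ is an element of $\EE$ times an upper triangular matrix. Hence $g\in\EE$.

The group $K^\times/\OO^\times$ is free abelian. So it has a total order $\prec$, compatible with multiplication, such that $|x|<|y|$ implies $x\prec y$. Only finitely many heights precede a given one, and we argue by induction along $\prec$.

Suppose first that $W$ has height $1$ and a white line $\ell$. Applying an element of $\EE$, we may assume that $R_K\ell=\infty$. All lines of $W$ are tight by Lemma \ref{lem: tight}. So if $m$ is a neighbor of $\ell$, the matrix $g$ with columns $u_\ell,u_m$ is upper triangular and lies in $GL(2,R)$. The cusps of $W$ are $g\gamma\infty=g\gamma g^{-1}\infty$ with $\gamma\in SL(2,\OO)$, and these are all white. Thus frames of height $1$ are monochromatic.

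Now let $\eta\succ1$. Suppose that all cusps of level $\prec\eta$ have been colored, and that all frames of height $\prec\eta$ are monochromatic. Let $W$ be a frame of height $\eta$. By Lemma \ref{lem: tight}, the lines of $W$ that already have a color are exactly those that are not tight.

\medskip
\noindent\emph{Step 1. If $L^+\neq L^-$, then all unbalanced lines of $W$ have the same color.}

Call $\ell$ and $m$ \emph{linked} if $\ell=m$, or $\langle a_\ell,b_m\rangle\prec1$, or $\langle a_m,b_\ell\rangle\prec1$. By Lemma \ref{lem: shift}, the cusps of two distinct linked lines belong to a common frame of smaller height. So they are colored, and colored alike.

Let $\Sigma$ be the set of lines with $|\rho(\ell)|=1$. By Lemma \ref{lem: unimodular} and the theory of elementary divisors, there are a basis $e_1,e_2$ of $L^+$ and a non-unit $n\in\OO$ such that $ne_1,n^{-1}e_2$ is a basis of $L^-$. If $a_\ell=xe_1+ye_2$, then $\rho(\ell)\sim n/\gcd(x,n^2)$. For three mutual $L^+$-neighbors the coordinates $x$ are pairwise coprime, so the product of the three gcds divides $n^2$. They cannot all have modulus $|n|$. Hence $\Sigma$ contains no triangle for $L^+$, and by symmetry none for $L^-$.

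Let $\ell_1,\ell_2\notin\Sigma$ be $L^+$-neighbors. Apply Lemma \ref{lem: Minkowski} to the lattice of pairs
\begin{align*}
\big(\langle a_{\ell_1},b\rangle,\langle a_{\ell_2},b\rangle\big),\qquad b\in L^-.
\end{align*}
The second alternative of the lemma would put $\ell_1$ or $\ell_2$ in $\Sigma$. So the first holds, and some line is linked to both $\ell_1$ and $\ell_2$. By Lemma \ref{lem: detour}, all lines outside $\Sigma$ have the same color.

Now let $\ell\in\Sigma$ be unbalanced. If $\rho(\ell)\prec1$, it is linked to all its $L^+$-neighbors. If $\rho(\ell)\succ1$, it is linked to all its $L^-$-neighbors. In either case one of these lies outside $\Sigma$, which completes the step.

\medskip
\noindent\emph{Step 2. If $L^+\neq L^-$, then a balanced line $\ell$ that is not tight has the color of the unbalanced lines.}

We treat all frames of height $\eta$ at once, by lexicographic induction on the pair $\big(k^+(\ell)+k^-(\ell),\,k^-(\ell)\big)$. Choose $m$ by Lemma \ref{lem: shallow neighbor}. It is unbalanced, since otherwise $L^+=L^-$. We must show that $\ell$ and $m$ have the same color.

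Take $p,q,n$ and $W'$ as in Lemma \ref{lem: level move}. The cusps of $\ell$ and $m$ are cusps of $W'$, and their lines in $W'$ are still not tight, because their levels precede $\eta$. At least one of these lines is unbalanced in $W'$, so the two lattices of $W'$ are distinct. If $p=q$, both are unbalanced and Step 1 applies. If $p<q$, only $t^n\ell$ is balanced. Its depths have the same sum as those of $\ell$, and the second is smaller, so the inductive hypothesis applies. If $p>q$, only $m$ is balanced. Its depths have sum $p\leq k^+(\ell)<k^+(\ell)+k^-(\ell)$, so the inductive hypothesis applies again.

\medskip
\noindent\emph{Step 3. In every frame of height $\eta$, all lines that are not tight have the same color.}

Only the case $L^+=L^-$ remains. Let $\ell,m$ be neighbors that are not tight. Lemma \ref{lem: level move} places their cusps in a frame of height $\eta$ whose two lattices are distinct, so they have the same color. By Lemma \ref{lem: tight}(3) and Lemma \ref{lem: detour}, the lines that are not tight span a connected graph, and the claim follows.

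Such lines always exist by Lemma \ref{lem: tight}(3). We call their common color the color of the frame.

\medskip
\noindent\emph{Step 4. Two frames of height $\eta$ that share a cusp of level $\eta$ have the same color.}

Multiplying by powers of $t$, we may consider only frames of height $\eta$ that contain a fixed line $\ell$ of level $\eta$. This line is tight in each of them; put $u=u_\ell$. If $m$ is an $L^+$-neighbor of $\ell$ in such a frame, then $\ell\oplus t^{-1}m$ again has height $\eta$ by Lemma \ref{lem: shift}, and $m$ is not tight. The same holds for $\ell\oplus tm$ if $m$ is an $L^-$-neighbor. So any one of our frames extends to a sequence $(W_j)_{j\in\ZZ}$ of them, in which $W_j$ has degree $j$ and consecutive terms share a cusp of level $\prec\eta$.

For $f\in R$, let $T_f\in SL(2,R)$ be the map $x\mapsto x+f\det(u,x)u$. The sequence $(T_fW_j)$ has the same properties, so all its terms have a single color $\gamma(f)$. For $\lambda\in\OO$, the map $T_{\lambda t^{-j}}$ preserves $W_j$. Hence $\gamma(f+\lambda t^{-j})=\gamma(f)$, and so $\gamma$ is constant.

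It remains to see that each of our frames $W'$ is some $T_fW_j$. Let $j$ be its degree. Write $W_j=Ku\oplus Kw$ with $\det(u,w)=t^j$. Then $W'=Ku\oplus K(w+fu)$ for some $f\in R_K$ with constant term zero. By Lemma \ref{lem: tight}(2), the two frames have the same ideal $I^+$, and it contains some $g\in1+t\OO[t]$. So there are $r,r'\in K[t]$ with
\begin{align*}
gw+ru\in R^2,\qquad g(w+fu)+r'u\in R^2.
\end{align*}
Subtracting gives $gf\in R+K[t]$. Working upward from the lowest degree, we find that the coefficients of $f$ in negative degrees lie in $\OO$. The same argument with $I^-$ deals with the positive degrees. Thus $f\in R$ and $W'=T_{t^{-j}f}W_j$.

\medskip
Finally, give each cusp of level $\eta$ the color of the frames of height $\eta$ to which it belongs, or any color if there are none. This is well defined by Step 4, and it makes all frames of height $\eta$ monochromatic. The induction is complete.
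\end{proof}

\begin{remark}
In particular, $SL(2,\ZZ[\zeta][t,t^{-1}])$ is finitely generated. It is generated by $\operatorname{diag}(t,t^{-1})$ and the matrices $e_{12}(r)$, $e_{21}(r)$ with $r\in\{1,\zeta,t,\zeta t\}$.
\end{remark}

We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{thm: main theorem}]
Evaluation at $t=1$ maps $SL(2,R)$ onto $SL(2,\OO)$ and preserves elementary matrices. So if $R$ is a $GE_2$-ring, then so is $\OO$. By \cite{Cohn,Dennis}, and since $D\neq-4,-7$, this leaves $D=-3,-8,-11,-12$. The order of discriminant $-12$ is not integrally closed, hence not B\'ezout, and it is excluded by \cite{Chu}. The other three cases are Theorems \ref{thm: Eisenstein}, \ref{thm: minus eight} and \ref{thm: minus eleven}.
\end{proof}

\section{Open Questions and Discussion:}\label{section: open questions}

We close with two problems, starting with the gap in Table \ref{tab: summary}.

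\begin{problem}
Is $\OO[t,t^{-1}]$ a $GE_2$-ring when $D=-4$ or $D=-7$?
\end{problem}

\begin{remark}
The obstructions of Section \ref{section: obstructions} do not carry over. For $D=-4$ there is no character $\chi$. For $D=-7$, every $\pi$ prime to $2$ has $\pi^2\equiv1\pmod8$, so $\delta(C)$ is divisible by $8$. In the other direction, Section \ref{section: frames} applies to both rings, but the proofs of Lemmas \ref{lem: Minkowski}--\ref{lem: shallow neighbor} use the sixth roots of unity. The main missing ingredient is a proof that two overlapping Ford packings are sufficiently connected.
\end{remark}

\begin{problem}
For $D=-8$ and $D=-11$, is $\EE$ normal in $SL(2,R)$? Does it have finite index?
\end{problem}

\begin{remark}
Our invariants take only two values, so they do not distinguish finite index from infinite index. Since $\EE$ is finitely generated, finite index would imply that $SL(2,R)$ is finitely generated as well.
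\end{remark}

\begin{thebibliography}{99}

\bibitem{Abramenko} P. Abramenko, \emph{On finite and elementary generation of $SL_2(R)$}, arXiv:0808.1095, 2008.

\bibitem{BM} S. Bachmuth and H. Y. Mochizuki, \emph{$E_2\neq SL_2$ for most Laurent polynomial rings}, Amer. J. Math. \textbf{104} (1982), 1181--1189.

\bibitem{BW} K.-U. Bux and K. Wortman, \emph{A geometric proof that $SL_2(\ZZ[t,t^{-1}])$ is not finitely presented}, Algebr. Geom. Topol. \textbf{6} (2006), 839--852.

\bibitem{Chu} H. Chu, \emph{On the $GE_2$ of graded rings}, J. Algebra \textbf{90} (1984), 208--216.

\bibitem{Cohn} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem{Dennis} R. K. Dennis, \emph{The $GE_2$ property for discrete subrings of $\CC$}, Proc. Amer. Math. Soc. \textbf{50} (1975), 77--82.

\bibitem{IS} V. Ionin and A. Semidetnov, \emph{An explicit non-elementary matrix over a bivariate Laurent polynomial ring}, arXiv:2609.04275, 2026.

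\bibitem{Milnor} J. Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem{Minkowski} H. Minkowski, \emph{Diophantische Approximationen}, Teubner, Leipzig, 1907.

\bibitem{Recent} \emph{Non-elementary generation of $SL_2(R[1/\pi])$ and of $SL_2(F[t_1,t_1^{-1},t_2,t_2^{-1}])$}, preprint, arXiv:2612.18728, 2026.

\bibitem{Quillen} D. Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Swan} R. G. Swan, \emph{Generators and relations for certain special linear groups}, Adv. Math. \textbf{6} (1971), 1--77.

\end{thebibliography}

\end{document}
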